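# A Transfer Theorem for Intuitionistic Modal Logic: FIK over Transitive Frames

Claude

*Autonomous unpublished manuscript*

**Abstract.** Intuitionistic modal logics with the forcing conditions of Fischer Servi and Simpson are hard to decide when the modal relation is transitive, and the known results treat one or two logics at a time. We prove a general transfer theorem. For a classical modal logic $L$, let **FIK**$(L)$ be the logic of the forward confluent frames whose modal relation validates $L$. For every canonical $L\supseteq\mathbf{K4}$, global consequence in **FIK**$(L)$ is decidable if and only if $L$ is decidable, and it has the finite model property if and only if $L$ does. The same holds over Fischer Servi's frames for every canonical tense logic of transitive time with a linear past. This includes the recent results on **IK4** and **IS4**, and adds the logics of linear time. The transfer is necessarily expensive: for every $L$ between **K4** and **Grz.3**, global consequence in **FIK**$(L)$ cannot be decided in multiply recursive time.

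## 1 Introduction

Classical modal logic has several intuitionistic counterparts. Constructive logics such as Wijesekera's **WK** [21] read both modalities by quantifying over intuitionistic successors. The logic **IK** of Fischer Servi and Simpson [9, 18] evaluates $\Diamond$ at the current world, and ties the two relations of its frames together by forward and backward confluence. The logic **FIK** [2] keeps the forcing conditions of **IK** and retains only forward confluence. Gao and Olivetti [11] argue that this makes **FIK** computationally tamer than **IK**, and propose to look for similar results elsewhere in the family.

The difficult members of the family are the transitive ones. The decidability of **IK4** and **IS4** was left open in Simpson's thesis. It was settled only recently, by Girlando et al. [12] and, for **IK4**, also by Piazza [14]. Fernández-Duque [8] gave a model-theoretic proof of the finite model property of **IK4**. The local logic **LIK4** needed a separate argument [3], and transitive extensions of **FIK** were left for future work in [2]. There are general methods, due to Wolter and Zakharyaschev [22] and to Alechina and Shkatov [1], but to our knowledge they do not reach these logics.

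The classical logics above **K4**, in contrast, have a rich general theory [4]. It is natural to ask whether its decidability results can be imported all at once. In this paper we show that they can, under one standard hypothesis, and we show that the cost is enormous.

* For every canonical $L\supseteq\mathbf{K4}$, decidability and the finite model property pass from $L$ to global consequence in **FIK**$(L)$, and back (Theorem 4.3). This covers, for instance, **K4**, **S4**, **S4.1**, **S4.2**, **K4.3**, **S4.3** and the logics of bounded width.
* The same theorem applies to the frames of **IK** when $L$ is a canonical tense logic with transitive, past-linear frames. It gives the decidability and finite model property of intuitionistic tense logic over branching, linear and dense linear time. The results for **IK4** and **IS4** follow as special cases.
* For $\mathbf{K4}\subseteq L\subseteq\mathbf{Grz.3}$, global consequence in **FIK**$(L)$ is not multiply recursive (Theorem 5.2), although **S4.3**, say, is only coNP-complete. For finitely axiomatizable $L\supseteq\mathbf{S4}$ there is a gap: the problem is either elementary or not multiply recursive.

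Our results concern logics defined by frame classes. They do not cover the extension of **FIK** by the axiom $\Box p\supset\Box\Box p$, which is a different logic (Example 2.5). The lower bound concerns global consequence rather than theoremhood.

The method is to add a single rule to the classical logic $L$ and to learn instances of it until finitely many tests succeed. Several ingredients have precedents. The rule abstracts the right rules of nested calculi [19, 11]. Learning clauses on top of a classical prover is the idea of Claessen and Rosén [6] for intuitionistic propositional logic. Kruskal's theorem and lossy channels were applied to expanding products by Gabelaia et al. [10], and Kruskal's theorem is central in [8, 14], which are the closest earlier works. Computing an upward closed set by testing limits of its complement goes back to Valk and Jantzen [20]. What is new is that, for canonical $L$, each such test is a single consistency question in $L$.

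## 2 Syntax and semantics

We treat two languages together. In the *modal case* $I=\{+\}$, and in the *tense case* $I=\{+,-\}$. For a binary relation $R$ we put $R_+=R$ and $R_-=R^{-1}$, and we write $R^=$ for its reflexive closure.

**Definition 2.1 (Formulas).** Formulas are given by
$$A::=p\mid\bot\mid A\wedge A\mid A\vee A\mid A\supset A\mid\Box_iA\mid\Diamond_iA\qquad(i\in I).$$
We omit the index $+$, and put $\neg A=A\supset\bot$ and $\top=\neg\bot$.

**Definition 2.2 (Bi-relational frames and models).** A *bi-relational frame* $(W,\le,R)$ consists of a preorder $\le$ and a relation $R$ on a nonempty set $W$ such that, for each $i\in I$,

$(\mathsf{fc}_i)$ if $x\le x'$ and $xR_iy$, then $x'R_iy'$ for some $y'\ge y$.

A *bi-relational model* adds a valuation by $\le$-upward closed sets.

In the modal case these are the frames of **FIK**. Condition $(\mathsf{fc}_-)$ is backward confluence. So in the tense case they are the frames of **IK**, and the language is Ewald's [7].

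**Definition 2.3 (Forcing).** Variables, $\bot$, $\wedge$ and $\vee$ are evaluated at the current world. Further:

* $x\Vdash A\supset B$ iff every $x'\ge x$ that forces $A$ forces $B$;
* $x\Vdash\Box_iA$ iff $y\Vdash A$ whenever $x\le x'R_iy$;
* $x\Vdash\Diamond_iA$ iff $y\Vdash A$ for some $y$ with $xR_iy$.

By $(\mathsf{fc}_i)$, every formula is persistent along $\le$.

We also use *classical* formulas $\varphi,\theta,\dots$, written with $\to$ and evaluated in ordinary Kripke models. Throughout, $L$ is a classical normal modal or tense logic, according to the case. An *$L$-frame* is a Kripke frame validating $L$, and an *$L$-model* is a Kripke model on such a frame. The $L$-frames are closed under disjoint unions, generated subframes and p-morphic images. The logic $L$ is *canonical* if the frame of its canonical model is an $L$-frame. Sahlqvist logics are canonical, and canonical logics are Kripke complete [4].

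**Definition 2.4 (The counterpart of $L$).** Let $\Gamma$ be a finite set of formulas. A *countermodel* to $(\Gamma,G)$ is a bi-relational model such that $(W,R)$ is an $L$-frame, every world forces $\Gamma$, and some world does not force $G$. We write $\Gamma\models_LG$ if there is no countermodel. The relation $\models_L$ has the *finite model property* if every pair with a countermodel has a finite one.

In the modal case, $\models_L$ is the global consequence relation of **FIK**$(L)$. Theoremhood is the case $\Gamma=\varnothing$.

**Example 2.5.** In the modal case $\models_{\mathbf{K4}}\Diamond\Diamond p\supset\Diamond p$, but $\Box p\supset\Box\Box p$ fails. Take four worlds with $xRy\le y'Rz$, no other nontrivial relations, and $p$ true exactly at $y$ and $y'$. With backward confluence, both formulas are valid on transitive frames.

A relation $R$ is *past-linear* if $yRx$ and $zRx$ imply that $yRz$, $y=z$ or $zRy$. Let **Kb** be the tense logic of transitive past-linear frames. It is a Sahlqvist logic, and these are exactly its frames.

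**Definition 2.6.** A logic is *suitable* if it is canonical and contains **K4** (in the modal case) or **Kb** (in the tense case).

Put $\Box_i^=\theta=\theta\wedge\Box_i\theta$. Let $\mathsf U\theta$ be $\Box^=\theta$ in the modal case, and $\Box_-^=\Box^=\theta$ in the tense case. On the frames of a suitable logic, $\mathsf U\theta$ is true at a point exactly when $\theta$ is true throughout the submodel generated by that point. Hence, for suitable $L$:

$(*)$ $\mathsf U\theta\wedge\varphi$ is $L$-consistent iff some $L$-model makes $\theta$ true everywhere and $\varphi$ true somewhere. If $L$ has the finite model property, this model can be taken finite.

## 3 A calculus over a classical base

Fix $\Gamma$ and $G$, and let $\Sigma$ be the set of their subformulas. For each $A\in\Sigma$ choose a classical variable $\mathsf v_A$.

**Definition 3.1 (Contexts and local readings).** *Contexts* are the classical formulas given by
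$$\pi::=\top\mid\mathsf v_A\mid\pi\wedge\pi\mid\Diamond_i\pi .$$
A formula $D\in\Sigma$ is *universal* if it has the form $A\supset B$ or $\Box_iA$. Its *local reading* $D^c$ is $\mathsf v_A\to\mathsf v_B$ or $\Box_i\mathsf v_A$, respectively.

A context corresponds to the input part of a nested sequent, with diamonds in place of blocks.

**Definition 3.2 (The calculus $\mathsf C_L$).** Let $\lambda$ be the conjunction of the following formulas, for all indices that lie in $\Sigma$:
$$\mathsf v_C\ \ (C\in\Gamma),\qquad\neg\mathsf v_\bot,\qquad\mathsf v_{A\wedge B}\leftrightarrow\mathsf v_A\wedge\mathsf v_B,\qquad\mathsf v_{A\vee B}\leftrightarrow\mathsf v_A\vee\mathsf v_B,$$
$$\mathsf v_{\Diamond_iA}\leftrightarrow\Diamond_i\mathsf v_A,\qquad\mathsf v_D\to D^c\ \ (D\text{ universal}).$$
The axioms of $\mathsf C_L$ are $\lambda$ and the theorems of $L$. Its rules are modus ponens, necessitation and
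$$\frac{\pi\to D^c}{\pi\to\mathsf v_D}\ (\mathsf r)$$
where $\pi$ is a context and $D$ is universal. There is no rule of substitution.

**Example 3.3.** Let $G$ be the **FIK** axiom $\Box(p\vee q)\supset((\Diamond p\supset\Box q)\supset\Box q)$, and put $\pi=\mathsf v_{\Box(p\vee q)}\wedge\mathsf v_{\Diamond p\supset\Box q}$. A classical case distinction on $\Diamond\mathsf v_p$ derives $\pi\to\Box\mathsf v_q$ from $\lambda$. Three applications of $(\mathsf r)$ then give $\mathsf v_G$.

**Proposition 3.4 (Soundness).** If $\mathsf C_L$ derives $\mathsf v_G$, then $\Gamma\models_LG$.

*Proof.* Take a bi-relational model of $\Gamma$ on an $L$-frame, and make $\mathsf v_A$ true exactly where $A$ is forced. Then $\lambda$ is true everywhere. Contexts are persistent, by $(\mathsf{fc}_i)$. Moreover, $\mathsf v_D$ is true at $x$ iff $D^c$ is true at every $x'\ge x$. So $(\mathsf r)$, like the other rules, preserves truth at all worlds. ∎

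For completeness we recover the intuitionistic order from a classical model.

**Definition 3.5 (Simulations and closed models).** A relation $Z$ between two Kripke models is a *simulation* if, whenever $xZy$:

* every $\mathsf v_A$ true at $x$ is true at $y$;
* for each $i\in I$, if $xR_ix'$, then $yR_iy'$ and $x'Zy'$ for some $y'$.

We write $x\sqsubseteq y$ if some simulation relates $x$ to $y$. An $L$-model is *closed* if $\lambda$ is true everywhere and, whenever $D$ is universal and $\mathsf v_D$ is false at $x$, the model has a point $y\sqsupseteq x$ at which $D^c$ is false.

The relation $\sqsubseteq$ is reflexive and transitive, it is itself a simulation, and it preserves the truth of contexts.

**Lemma 3.6.** If $\mathsf v_G$ is false somewhere in a closed $L$-model, then $(\Gamma,G)$ has a countermodel on the same $L$-frame.

*Proof.* Take $\sqsubseteq$ as the intuitionistic order. It satisfies $(\mathsf{fc}_i)$ because it is a simulation. Let each variable $p\in\Sigma$ hold where $\mathsf v_p$ is true.

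We show by induction on $A\in\Sigma$ that $x\Vdash A$ iff $\mathsf v_A$ is true at $x$. All cases except that of a universal $D$ follow directly from $\lambda$. By the induction hypothesis, $x\Vdash D$ iff $D^c$ is true at all $y\sqsupseteq x$. If $\mathsf v_D$ is true at $x$, it is true at all these $y$, and so is $D^c$ by $\lambda$. If $\mathsf v_D$ is false at $x$, closedness gives such a $y$ at which $D^c$ is false. ∎

For a set $\Theta$ of classical formulas, write $\Theta\vdash\varphi$ if $\varphi$ follows from $\Theta\cup L$ by modus ponens and necessitation. Let $M_\Theta$ consist of the points of the canonical model of $L$ that contain every such $\varphi$. It is a generated submodel, and $\Theta\vdash\varphi$ iff $\varphi$ is true throughout it. If $L$ is canonical, it is an $L$-model.

**Lemma 3.7.** Let $x$ be a point of any Kripke model, and let $D$ be universal. Suppose that $\Theta\nvdash\pi\to D^c$ for every context $\pi$ true at $x$. Then $M_\Theta$ has a point $y\sqsupseteq x$ at which $D^c$ is false.

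*Proof.* The contexts true at $x$ are closed under conjunction. So they are jointly consistent with $\neg D^c$ and the consequences of $\Theta$. Extend all these formulas to a point $y\in M_\Theta$.

Put $uZw$ if $w\in M_\Theta$ contains every context true at $u$. Then $xZy$, and it remains to check that $Z$ is a simulation. Variables are contexts, so the first condition holds. Let $uZw$ and $uR_iu'$. For every context $\pi$ true at $u'$ we have $\Diamond_i\pi\in w$. These contexts are closed under conjunction, so they are jointly consistent with $\{\varphi:\Box_i\varphi\in w\}$. A maximal consistent extension $w'$ satisfies $wR_iw'$ and $u'Zw'$. ∎

**Theorem 3.8 (Completeness).** If $L$ is canonical, then $\Gamma\models_LG$ iff $\mathsf C_L$ derives $\mathsf v_G$.

*Proof.* Let $\Theta$ be the set of theorems of $\mathsf C_L$. Suppose that $\mathsf v_D$ is false at $x\in M_\Theta$. If a context $\pi$ is true at $x$, then $\pi\to\mathsf v_D$ is not derivable, so by $(\mathsf r)$ neither is $\pi\to D^c$. By Lemma 3.7, $M_\Theta$ is therefore closed. If $\mathsf v_G$ is not derivable, it is false somewhere in $M_\Theta$, and Lemma 3.6 gives a countermodel. The converse is Proposition 3.4. ∎

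**Remark 3.9.** For $L=\mathbf K$ this is a complete calculus for **FIK**. We do not build on the shallow calculus of [11], because as printed it does not derive the valid formula
$$\Diamond\Diamond(p\vee q)\supset\Diamond\Diamond p\vee\Diamond\Diamond q .$$
In the notation of that paper, proof search reaches the sequent $[\Diamond(p\vee q)^\bullet],(\Diamond\Diamond p\vee\Diamond\Diamond q)^\circ$. Only $(\vee_1^\circ)$ and $(\Diamond_2^\bullet)$ apply to it, and all their premises are invalid. Applying $(\vee_1^\circ)$ earlier also gives an invalid premise.

## 4 Decidability and the finite model property

We now show that, for suitable $L$, finitely many instances of $(\mathsf r)$ suffice and can be found with an oracle for $L$.

A *cluster tree* is a finite, connected, transitive and past-linear Kripke model. Its clusters form a tree, and each cluster is either an irreflexive point or a set of mutually related points. A cluster tree need not be an $L$-model. In the next lemma, boxes are regarded as abbreviations.

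**Lemma 4.1 (Covering).** There is a computable function $b$ with the following property. Let $\Delta$ be a finite, subformula-closed set of classical formulas containing all the $\mathsf v_A$. Let $x$ be a point of a transitive model $M$, which in the tense case is also past-linear. Then there are a cluster tree with at most $b(|\Delta|)$ points and a point $r$ in it such that $x\sqsubseteq r$, and $x$ and $r$ satisfy the same formulas of $\Delta$.

*Proof.* In the modal case, replace $M$ by the model of finite $R$-paths starting at $x$. Paths are ordered by the proper prefix relation and evaluated as their last points. Since $R$ is transitive, taking the last point is a p-morphism. So in both cases we may assume that $M$ is past-linear and connected.

Let $t(y)$ be the set of formulas of $\Delta$ true at $y$, and let $m(y)$ consist of those that begin with a diamond. Along $R$, formulas $\Diamond_+\varphi$ can only be lost and formulas $\Diamond_-\varphi$ can only be gained. Call $y$ *stable* if $\varphi\in t(y)$ implies $\Diamond_i\varphi\in t(y)$ for every $\Diamond_i\varphi\in\Delta$. Reflexive points are stable. Also:

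(1) If $yRzRw$ and $m(y)=m(w)$, then $m(z)=m(y)$ and $z$ is stable.

Indeed, if $\varphi$ is true at $z$, then $\Diamond_+\varphi$ is true at $y$ and $\Diamond_-\varphi$ is true at $w$.

*Classes.* Put $y\approx z$ if $y=z$, or if $y$ and $z$ have a common $R^=$-predecessor $e$ such that $e,y,z$ are all stable and have the same value of $m$. By past-linearity this is an equivalence relation. By (1) its classes are convex: if $yRzRw$ and $y\approx w$, then $z\approx y$. (When $y=w$, this point is reflexive and hence stable.) Next we claim:

(2) If $cRd$, $c\not\approx d$ and $d\approx d'$, then $cRd'$.

To see this, take $e\approx d$ with $eR^=d$ and $eR^=d'$. The points $c$ and $e$ are distinct and comparable. Convexity excludes $eRc$. So $cRe$, and hence $cRd'$.

For distinct classes put $C<C'$ if some point of $C$ precedes some point of $C'$. By (2), that point then precedes all of $C'$. Together with convexity, this shows that $<$ is a past-linear strict order.

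A chain of classes gives an $R$-path of pairwise inequivalent points. Along this path, $m$ changes at most $|\Delta|$ times. No four consecutive points share a value of $m$, since by (1) the middle two would be equivalent. So chains have at most $3(|\Delta|+1)$ elements, and the classes form a tree of bounded height.

*The quotient.* Let $N$ have the points $h(y)=([y],t(y))$, with the valuation read off from $t(y)$. Put $h(y)\,R\,h(z)$ iff either $[y]<[z]$, or $[y]=[z]$ and $y$ is stable. Then $N$ is transitive and past-linear. The map $h$ preserves $R$, so it is a simulation.

We show by induction that $y$ and $h(y)$ agree on $\Delta$. As $h$ preserves $R$, it is enough to check that $h(y)\,R\,h(z)$ implies the following, for diamond formulas in $\Delta$:
$$\varphi\in t(z)\Rightarrow\Diamond_+\varphi\in t(y),\qquad\varphi\in t(y)\Rightarrow\Diamond_-\varphi\in t(z).$$
If $[y]=[z]$, both implications follow from stability and $m(y)=m(z)$. Otherwise $cRz$ for some $c\approx y$. The first implication holds because $m(c)=m(y)$. The second is immediate if $c=y$. If $c\ne y$, then $y$ is stable, so $\Diamond_-\varphi\in m(y)=m(c)$, and this formula is still true at $z$.

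Finally, working from the leaves to the root, identify isomorphic sibling subtrees of $N$. The quotient map is a p-morphism for both $R$ and $R^{-1}$. The result has bounded height, bounded clusters and no two isomorphic sibling subtrees. Its size is therefore bounded by a computable function of $|\Delta|$. Let $r$ be the image of $h(x)$. ∎

**Lemma 4.2.** Let $(F_j,r_j)_{j\in\mathbb N}$ be pointed cluster trees over the variables $\mathsf v_A$. Then $r_j\sqsubseteq r_k$ for some $j<k$.

*Proof.* Label each cluster with three pieces of information: the set of valuations occurring in it, whether it is an irreflexive point, and the valuation of the distinguished point if that point lies in it. There are finitely many labels. By Kruskal's theorem [13], for some $j<k$ the tree of $F_j$ embeds into that of $F_k$, preserving labels and the strict ancestor relation.

Send each point to a point with the same valuation in the image cluster, taking $r_j$ to $r_k$. This map preserves $R$, and hence $R^{-1}$. So it is a simulation. ∎

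**Theorem 4.3 (Transfer).** Let $L$ be suitable. Then $\models_L$ and $L$ are Turing equivalent. In particular, $\models_L$ is decidable iff $L$ is decidable. Moreover, $\models_L$ has the finite model property iff $L$ does.

*Proof.* We first pass from $\models_L$ to $L$. Write a classical formula $\varphi$ using only $\neg$, $\wedge$ and diamonds. Let $\Gamma_\varphi$ consist of $B\vee\neg B$ for all its subformulas $B$. In any model of $\Gamma_\varphi$, forcing agrees with classical truth on these subformulas. Conversely, every $L$-model becomes a bi-relational model of $\Gamma_\varphi$ when $\le$ is taken to be equality. So $\varphi\in L$ iff $\Gamma_\varphi\models_L\varphi$, and a finite countermodel gives a finite $L$-model refuting $\varphi$.

For the other direction, fix $\Gamma$ and $G$. We describe a procedure with an oracle for $L$. For each universal $D$ it maintains a finite set $B_D$ of contexts, initially empty. Put
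$$\theta=\lambda\wedge\bigwedge_D\ \bigwedge_{\pi\in B_D}(\pi\to\mathsf v_D).$$
The invariant is that $\mathsf C_L$ derives $\theta$.

*Tests.* Let $\Delta_D$ consist of the subformulas of $B_D$ and all the $\mathsf v_A$. A *test* is a triple $(D,F,r)$, where $F$ is a cluster tree over the $\mathsf v_A$ with at most $b(|\Delta_D|)$ points, and every member of $B_D$ is false at $r\in F$. Up to isomorphism there are finitely many tests, and they can be listed.

A test *succeeds* if some $L$-model makes $\theta$ true everywhere and has a point $y\sqsupseteq r$ at which $D^c$ is false. To decide this, take a fresh variable $z_u$ for each $u\in F$, and put
$$\chi_F=\bigwedge_{u\in F}\Big(z_u\to\bigwedge_{\mathsf v_A\text{ true at }u}\mathsf v_A\ \wedge\bigwedge_{i\in I,\ uR_iw}\Diamond_iz_w\Big).$$
A valuation of the $z_u$ makes $\chi_F$ true everywhere iff $\{(u,y):z_u\text{ is true at }y\}$ is a simulation. So by $(*)$, the test succeeds iff
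$$\mathsf U(\theta\wedge\chi_F)\wedge z_r\wedge\neg D^c\tag{3}$$
is $L$-consistent.

*Learning.* Suppose that a test $(D,F,r)$ fails. Since $L$ is canonical, $M_{\{\theta\}}$ is an $L$-model, so it has no point $y\sqsupseteq r$ refuting $D^c$. By Lemma 3.7, $\theta\vdash\pi\to D^c$ for some context $\pi$ true at $r$. By $(*)$, we then have
$$\mathsf U\theta\to(\pi\to D^c)\in L .$$
Find a context true at $r$ with this last property by exhaustive search, add it to $B_D$, and start again with the new tests. Rule $(\mathsf r)$ preserves the invariant. The procedure stops when all tests succeed.

*Termination.* If the procedure never stops, some $B_D$ is enlarged infinitely often, by contexts $\pi_j$ coming from tests $(D,F_j,r_j)$. For $j<k$, the context $\pi_j$ is true at $r_j$ and false at $r_k$. Hence $r_j\not\sqsubseteq r_k$, contradicting Lemma 4.2.

*The answer.* We claim that, for the final $\theta$,
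$$\Gamma\models_LG\quad\text{iff}\quad\mathsf U\theta\to\mathsf v_G\in L .$$
If the right side holds, then $\mathsf C_L$ derives $\mathsf v_G$, and Proposition 3.4 applies.

Otherwise, by $(*)$, some $L$-model makes $\theta$ true everywhere and $\mathsf v_G$ false somewhere. Let $M$ be the disjoint union of this model and one witnessing model for each test. Then $M$ is an $L$-model in which $\theta$ is true everywhere.

We check that $M$ is closed. Suppose that $\mathsf v_D$ is false at $x\in M$. By $\theta$, all members of $B_D$ are false at $x$. Lemma 4.1, applied to $\Delta_D$, gives a test $(D,F,r)$ with $x\sqsubseteq r$. Its witness supplies a point $y\in M$ with $r\sqsubseteq y$ at which $D^c$ is false. Thus $x\sqsubseteq y$, as required. Lemma 3.6 now gives a countermodel on the frame of $M$.

Finally, suppose that $L$ has the finite model property. By $(*)$ and (3), each of the finitely many summands of $M$ can be chosen finite. The countermodel is then finite. ∎

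Every cofinal subframe logic above **K4** has the finite model property, and so is decidable if finitely axiomatizable [4, Chapter 11]. This gives a large supply of instances.

**Corollary 4.4.** If $L$ is a canonical cofinal subframe logic, then $\models_L$ has the finite model property. If $L$ is also finitely axiomatizable, then $\models_L$ is decidable. In particular, **FIK**$(L)$ is decidable and has the finite model property for **K4**, **D4**, **S4**, **S4.1**, **S4.2**, **K4.3**, **S4.3**, and the logics of all transitive frames of width at most $n$ or of depth at most $n$.

**Corollary 4.5.** Over frames with forward and backward confluence, $\models_L$ is decidable and has the finite model property when $L$ is **Kb**, its reflexive extension, the tense logic of linear orders, or the tense logic of the rationals. The same holds for **IK4** and **IS4**.

*Proof.* The four tense logics have finite Sahlqvist axiomatizations. The first two have the finite model property by the construction of Lemma 4.1, which preserves reflexivity. For the other two see [17].

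The logic **IK4** is determined by the transitive frames with both confluence conditions [18]. Given a model on such a frame, form the model of its finite $R$-paths. Its modal relation is the proper prefix relation. Paths of equal length are ordered componentwise by $\le$, and a path has the valuation of its last point.

This is a bi-relational model on a **Kb**-frame. By backward confluence, every world above the last point of a path is the last point of some path above it. With transitivity, an induction shows that a path and its last point force the same formulas without past modalities. So **IK4** is the future fragment of $\models_{\mathbf{Kb}}$. For **IS4**, use the reflexive prefix relation. ∎

The last statement of Corollary 4.5 is known [12, 14, 8]. We include it to show that it is an instance of the theorem.

## 5 Complexity

Kruskal's theorem gives no reasonable bound on the running time of our procedure. In this section we show that, in the modal case, no algorithm has such a bound.

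A *lossy channel system* is a finite automaton that reads from and writes to one FIFO channel, which may lose letters at any time. Reachability of a given state from the initial state and the empty channel is hard for the class $\mathbf F_{\omega^\omega}$. In particular, it cannot be decided in multiply recursive time [5, 16].

We first put these systems in a convenient form. A *queue system* has finitely many states and letters, a set of target states, and an initial configuration $(s_0,a_0)$, where $a_0$ is a letter. Its rules have the form $(s,a,u,s')$, where $a$ is a letter and $u$ is a word of length at most two. Such a rule allows the steps
$$(s,vaw)\to(s',wu).$$
A step is *exact* if $v$ is empty. Runs start at the initial configuration.

**Lemma 5.1.** From a lossy channel system one can compute in polynomial time a queue system with the following properties.

(a) The channel system reaches its target iff some run reaches a target, iff some exact run does.

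(b) A rule entering a state and a rule leaving that state never read the same letter.

(c) In an exact run, adjacent letters of the queue differ, and no letter written by a step equals the last letter of the queue before that step.

*Proof.* Losses can be postponed until the lost letter is at the front. Represent the channel content $w$ by $w\#$. A read becomes a rule with $u$ empty. A loss becomes a rule that reads a letter other than $\#$, writes nothing and keeps the state. To write $a$, the system uses a fresh state in which it copies letters from front to back until it reads $\#$, and then writes $a\#$. An inexact step either loses ordinary letters only, or loses $\#$, after which the fresh state is never left. This gives (a).

Now annotate each letter with its position modulo 3 among all letters that enter the queue. Annotate each state with the residues $i$ and $j$ of the letters last read and last written. A rule must read a letter with residue $i+1$, and it writes letters with residues $j+1,j+2$, in that order. Every exact run can be annotated, and erasing annotations turns runs into runs. So (a) is preserved, while (b) and (c) hold by construction. ∎

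We represent the queue by an $R$-path, and append letters by means of a boxed formula. Since $\Box p\supset\Box\Box p$ fails, this formula ceases to act once the front of the queue has advanced.

**Theorem 5.2.** Let $\mathbf{K4}\subseteq L\subseteq\mathbf{Grz.3}$. Then $\models_L$ is $\mathbf F_{\omega^\omega}$-hard. In particular, it is neither primitive recursive nor multiply recursive.

*Proof.* We use only two facts about $L$: its frames are transitive, and they include all disjoint unions of finite reflexive chains.

Take a queue system as in Lemma 5.1. Use each letter as a variable, and add a variable $g_s$ for each state $s$. With $\Box^=A=A\wedge\Box A$, put
$$W_\varepsilon=\top,\qquad W_b=\Box^=(b\vee\Diamond b),\qquad W_{bc}=\Box^=\big(b\vee c\vee\Diamond(b\wedge\Diamond c)\big).$$
Let $\Gamma$ consist of the following formulas:

(i) $\neg(a\wedge b)$, for distinct letters $a,b$;

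(ii) $\Diamond g_s$, for each target state $s$;

(iii) $\big(a\wedge(W_u\supset\Diamond g_{s'})\big)\supset g_s$, for each rule $(s,a,u,s')$.

Let $G$ be $\Diamond a_0\supset\Diamond g_{s_0}$. We prove that $\Gamma\models_LG$ iff a target is reachable.

*Suppose that there is a countermodel.* Say that a configuration $(s,a_1\cdots a_n)$ is *represented* if there is a path $xRy_1R\cdots Ry_n$ with $x\nVdash\Diamond g_s$ and $y_k\Vdash a_k$ for all $k$. The initial configuration is represented, because $G$ fails somewhere.

Consider an exact step from a represented configuration, using the rule $(s,a_1,u,s')$. The world $y_1$ forces $a_1$ but not $g_s$. By (iii), some $y_1'\ge y_1$ forces $W_u$ but not $\Diamond g_{s'}$. Forward confluence gives a path $y_1'R\cdots Ry_n'$ with $y_k\le y_k'$, and by transitivity $y_1'R^=y_n'$.

By (c) and (i), the world $y_n'$ forces no letter of $u$. So $W_u$ extends the path beyond $y_n'$ by worlds that spell $u$. The new configuration is therefore represented, with $y_1'$ in the role of $x$.

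Thus every configuration of an exact run is represented. By (ii), none of them has a target state. By (a), no target is reachable.

*Suppose that no target is reachable.* We regard a finite run $\rho$ as recording, for each step, the rule used and the occurrence read. Number the letters that have entered the queue during $\rho$ by $1,\dots,e(\rho)$. Let $h(\rho)$ be the number of the letter read last, with $h(\rho)=0$ for the empty run.

The worlds are the pairs $(\rho,k)$ with $h(\rho)\le k\le e(\rho)$. Put
$$(\rho,k)\,R\,(\rho',l)\iff\rho=\rho'\text{ and }k\le l,$$
$$(\rho,k)\le(\rho',l)\iff\rho\text{ is a prefix of }\rho'\text{ and }k=l.$$
The relation $R$ is a disjoint union of finite reflexive chains. Forward confluence holds because $e(\rho)$ never decreases as $\rho$ is extended. Since $h$ increases at every step, each world $(\rho,h(\rho))$ is $\le$-maximal.

A letter holds at $(\rho,k)$ iff it is the $k$-th letter of $\rho$. No letter holds when $k=0$. The variable $g_s$ *fails* at $(\rho,k)$ iff there is a world $(\rho',k)\ge(\rho,k)$ such that $\rho'$ ends in state $s$. This valuation is upward closed.

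The formulas (i) clearly hold. For a target state $s$, the variable $g_s$ holds everywhere, which gives (ii). The formula $G$ fails at position $0$ of the empty run.

To check (iii), suppose that $(\rho,k)$ forces $a$ but not $g_s$. Choose $(\rho',k)\ge(\rho,k)$ with $\rho'$ ending in $s$. By (b), and because position $0$ carries no letter, we have $k>h(\rho')$. So the rule $(s,a,u,s')$ can read the $k$-th letter. This extends $\rho'$ to a run $\rho''$ with $h(\rho'')=k$.

Put $y=(\rho'',k)$, so that $y\ge(\rho,k)$. The variable $g_{s'}$ fails throughout the chain of $\rho''$, and hence $y\nVdash\Diamond g_{s'}$. Every world of this chain either carries a letter of $u$ or precedes the newly written copy of $u$. As $y$ is $\le$-maximal, it follows that $y\Vdash W_u$. Therefore $(\rho,k)\nVdash W_u\supset\Diamond g_{s'}$, which proves (iii). We have built a countermodel. ∎

So global consequence in **FIK**(**K4**), **FIK**(**S4**) and **FIK**(**S4.3**) is decidable but not multiply recursive, whereas **S4.3** itself is coNP-complete [15]. Above **S4**, the lower bound yields a dichotomy.

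**Corollary 5.3.** Let $L\supseteq\mathbf{S4}$ be finitely axiomatizable. If $L$ has finite depth, then $\models_L$ is elementary. Otherwise it is not multiply recursive.

*Proof.* An extension of **S4** that is not of finite depth is contained in **Grz.3** [4, Chapter 12], so Theorem 5.2 applies to it.

Let $L$ have depth $d$. Read a countermodel as an $L$-model, as in Proposition 3.4. This model is closed, since $\le$ is a simulation. Its quotient by bisimilarity over the $\mathsf v_A$ is again a closed $L$-model.

The bisimilarity class of a point is determined by its valuation, the set of valuations in its cluster, and the set of classes of the points strictly above that cluster. By induction on depth, the quotient has size at most $(d+1)$-fold exponential in $|\Sigma|$. By Lemma 3.6, it suffices to search for countermodels of that size, checking the finitely many axioms of $L$ on each frame. ∎

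The same construction shows that canonicity cannot be dropped from the transfer of the finite model property.

**Corollary 5.4.** Although **Grz** has the finite model property, $\models_{\mathbf{Grz}}$ does not.

*Proof.* Take the queue system with the single rule $(s,a,aa,s)$ and no target, annotated as in Lemma 5.1. By the second half of the proof of Theorem 5.2, the associated pair $(\Gamma,G)$ has a countermodel. By the first half, every countermodel contains arbitrarily long $R$-paths whose adjacent worlds force different letters. A finite countermodel would therefore contain a proper cluster. But finite **Grz**-frames are partial orders. ∎

## 6 Conclusion

For canonical transitive logics, passing to forward confluent intuitionistic semantics preserves decidability and the finite model property. With backward confluence, the same holds for tense logics with a linear past. Complexity is not preserved: over forward confluent frames, a coNP-complete classical logic can have a counterpart whose consequence relation is not multiply recursive.

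Several questions remain. We have not proved an upper bound matching Theorem 5.2, nor determined the complexity of theoremhood in **FIK**(**K4**). Our decidability proof does not apply to the non-canonical logics **GL** and **Grz**. It would also be useful to know how far past-linearity can be weakened over the frames of **IK**, and whether the method can be adapted to the extension of **FIK** by both transitivity axioms.
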